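\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}[theorem]{Algorithm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cum}{cum}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\um}{\underline m}

\title{Sharp subsample sizes for the nonparametric bootstrap of high-dimensional sample covariance matrices}
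\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the ``$(m,mp/n)$ out of $(n,p)$'' bootstrap of Dette and Rohde is consistent for linear spectral statistics. Suppose that fourth moments are finite and that the selected coordinates reproduce the population spectrum. Then the bootstrap is consistent for all test functions of Sobolev regularity $s>3/2$ if and only if $m^2/n\to0$ and an explicit fourth-order condition holds, which is void for Gaussian kurtosis. The obstruction is caused by ties, which add a Poisson variable to the limit when $m\asymp\sqrt n$ and dominate for larger $m$. Sampling without replacement is consistent in the whole range $m=o(n)$, and not beyond. For Gaussian data and nondegenerate polynomial test functions, the errors of the two schemes have the exact orders $1/m+m^2/n$ and $1/m+m/n$. The best subsample sizes are then of order $n^{1/3}$ and $n^{1/2}$.
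\end{abstract}

\section{Introduction}

Consider a sample $Y_1,\dots,Y_n$ of centered random vectors in $\R^p$ with covariance matrix $\Sigma_n$, and the linear spectral statistic
\[
\hat T_n(f)=\tr f(\widehat\Sigma_n),\qquad \widehat\Sigma_n=\frac1n\sum_{i=1}^nY_iY_i^\top .
\]
If $p/n\to c\in(0,\infty)$, such statistics are asymptotically normal \cite{BS04}, but their variance is a complicated functional of the unknown population. The classical bootstrap is of no help, since it distorts even the limiting spectral distribution \cite{EP}.

Dette and Rohde \cite{DR} proposed to draw only $m\ll n$ observations, with replacement, and to keep only $q=\lfloor mp/n\rfloor$ of their coordinates. Their main result, Theorem~4.6, gives consistency under the following assumptions: $m^2/n\to0$, the function $f$ is analytic, the underlying variables have fourth moment $3$, and a Representative Subpopulation Condition holds. This condition asks that the selected coordinates reproduce the population spectrum and that they depend essentially on $O(q)$ of the underlying variables. They leave open whether $m^2/n\to0$ is necessary and how $m$ should be chosen, even if $\Sigma_n$ is a multiple of the identity. They also formulate an expected extension to other fourth moments.

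In this article we replace their sufficient conditions by necessary and sufficient ones, retaining only the similarity of the spectra as a standing assumption (Theorem~\ref{main}). The second part of their condition and the analyticity of $f$ are not needed. Any finite fourth moment is allowed, precisely when a fourth-order similarity condition holds; the condition anticipated in \cite{DR} turns out to be insufficient. The restriction $m^2/n\to0$ is necessary, and Theorem~\ref{ties} gives the limit law when it fails. Drawing without replacement, at the same computational cost, extends the range to all $m=o(n)$. Finally, Theorem~\ref{rates} gives the exact order of the error, and hence the optimal $m$, for Gaussian data and polynomial $f$.

Two of our arguments are classical. Subsampling is valid because of Hoeffding's variance bound for $U$-statistics \cite{PR}, and the two sampling schemes can be coupled if $m^2/n\to0$; see \cite{BGZ}, where the role of ties is also discussed. An effect of the number of distinct resampled points on Betti curves is studied in \cite{Su}. The central limit theorem that we use is an auxiliary variant of results in \cite{BS04,LP,NY,PZ,Sh,Zou}. We include a proof because we need rectangular loading matrices together with arbitrary kurtosis. The parametric-type bootstraps of \cite{LBA,WL} need no representative subpopulation, but they estimate the population spectrum and resample matrices of full size.

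\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{S_r}$ for Schatten norms, and $\mu^B$ for the normalized spectral measure of a symmetric matrix $B$. For finite measures, $m_\rho(z)=\int(x-z)^{-1}d\rho(x)$ is the Stieltjes transform and $d_{BL}$ is the dual bounded Lipschitz metric.

\medskip\noindent\emph{Model assumptions.} As in \cite{DR}, let $Y_i=A_nX_i$ with a $p\times\infty$ matrix $A_n$ and iid sequences $X_i=(X_{ik})_{k\ge1}$, so that $\Sigma_n=A_nA_n^\top$. The following is assumed throughout.
\begin{itemize}
\item[(A1)] $\sup_n\|A_n\|<\infty$.
\item[(A2)] $p/n\to c\in(0,\infty)$.
\item[(A3)] The $X_{ik}$ are iid with mean $0$, variance $1$ and finite fourth cumulant $\kappa=\E X_{11}^4-3$.
\item[(A4)] $\liminf_np^{-1}\tr\Sigma_n>0$.
\end{itemize}
Assumption (A4) only excludes the case in which the statistics are asymptotically constant (Lemma~\ref{var}). It is not needed for the sufficiency parts of Theorem~\ref{main}.

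For a $d\times\infty$ matrix $A$ with columns $a_k$ and $\Sigma=AA^\top$, define a symmetric measure $\nu^A$ on $\R^2$, of mass at most $\|A\|^4$, by
\[
\int g(x_1)h(x_2)\,d\nu^A=\frac1d\sum_k\big(a_k^\top g(\Sigma)a_k\big)\big(a_k^\top h(\Sigma)a_k\big).
\]
We assume that $\mu^{\Sigma_n}\Rightarrow H$ and $\nu^{A_n}\Rightarrow\nu$. By (A1) this can always be arranged along subsequences, so it is no restriction in statements about consistency. Let $\mu^0_{c,H}$ be the Mar\v{c}enko--Pastur law, and let $\um(z)$, $z\in\C^+$, be the unique solution in $\C^+$ of
\begin{equation}\label{MP}
z=-\frac1{\um}+c\int\frac{x}{1+x\um}\,dH(x),
\end{equation}
see \cite{SB}. Put $a_-=\liminf\lambda_{\min}(\Sigma_n)(1-\sqrt c)_+^2$ and $a_+=\limsup\|\Sigma_n\|(1+\sqrt c)^2$.

Fix $s>3/2$ and let $\HH$ be the real Sobolev space $W^{s,2}(\R)$, so that $\|f'\|_{\sup}\le C\|f\|_\HH$. Let $\HH_{\rm loc}$ consist of the functions that agree with an element of $\HH$ near $[a_-,a_+]$. For $s\le2$ it contains every function that is $C^2$ near this interval. A statistic is set to zero if $f$ is undefined at some eigenvalue.

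\section{Representative subpopulations and two resampling schemes}

Let $m\to\infty$, $m\le n$ and $q=\lfloor mp/n\rfloor$. Let $\Pi_n:\R^p\to\R^q$ be a possibly random coordinate projection, independent of the data, and put $\tilde\Sigma_n=\Pi_n\Sigma_n\Pi_n^\top$.

\begin{condition}[Representative subpopulation]\leavevmode
\begin{itemize}
\item[(R1)] $d_{BL}(\mu^{\tilde\Sigma_n},\mu^{\Sigma_n})\to0$ in probability.
\item[(R2)] $\kappa\, d_{BL}(\nu^{\Pi_nA_n},\nu^{A_n})\to0$ in probability.
\end{itemize}
\end{condition}

Condition (R1) is the first part of Condition~3.1 in \cite{DR}, and (R2) is void under their assumption $\kappa=0$.

\begin{example}[Diagonal covariance matrices]
Let $A_n=(\Sigma_n^{1/2},0)$ with $\Sigma_n$ diagonal. Then $\nu^{A_n}$ is the image of $x^2d\mu^{\Sigma_n}(x)$ under $x\mapsto(x,x)$, and likewise for $\Pi_nA_n$. Hence (R1) implies (R2).
\end{example}

\begin{example}[Linear processes]
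Let the coordinates of $Y_i$ be consecutive values of a linear process with coefficients $b_j$ and bounded spectral density, and select $q$ consecutive coordinates. Both loading matrices have the form $A=P_dL$, where $L$ is convolution with $(b_j)$ on $\ell^2(\mathbb Z)$ and $P_d$ projects onto $d\in\{p,q\}$ consecutive coordinates. Since $\|P_dL-LP_d\|_{S_2}^2=2\sum_j\min(|j|,d)b_j^2=o(d)$, we have
\[
\|(A^\top A)^j-P_d(L^\top L)^jP_d\|_{S_2}^2=o(d)\qquad(j\ge1).
\]
Now $a_k^\top\Sigma^{j-1}a_k=((A^\top A)^j)_{kk}$, and $(L^\top L)^j$ has constant diagonal. So the moments of $\mu^\Sigma$ and $\nu^A$ have the same limits for $d=p$ and $d=q$, and (R1) and (R2) hold. The assumption $\sum_jj^2b_j^2<\infty$ used in \cite{DR} is not needed.
\end{example}

\begin{example}[Comparing covariance matrices is not enough]\label{counter}
Let $m=o(n)$ and $a>b>0$ with $a^2+b^2=1$. Let $\Sigma_n^{1/2}$ be block diagonal, with $q$ blocks $\big(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\big)$ followed by $I_{p-2q}$, and put $A_n=(\Sigma_n^{1/2},0)$. Select the first coordinate of each small block. Then $\tilde\Sigma_n=I_q$, and $\Sigma_n$ is the identity outside $o(p)$ coordinates. Condition~3.1 of \cite{DR} holds. So do the additional conditions proposed in their Remark~4.8, which compare averages over diagonal entries of functions of $\Sigma_n$ and $\tilde\Sigma_n$.

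However, $\nu=\delta_{(1,1)}$ while $\nu^{\Pi_nA_n}=(a^4+b^4)\delta_{(1,1)}$, so (R2) fails if $\kappa\ne0$. The trace has limiting variance $c(2+\kappa)$ in the full sample and $c(2+\kappa(a^4+b^4))$ in the subsample. The extension expected in that remark is therefore false as stated.
\end{example}

\begin{alg}
Draw $m$ indices uniformly from $\{1,\dots,n\}$, independently of the data and of $\Pi_n$, either with replacement (the scheme of \cite{DR}) or without. Compute the average of $(\Pi_nY_i)(\Pi_nY_i)^\top$ over the $m$ draws, and call it $S^*$ or $S^\circ$, respectively. Return $T^*=\tr f(S^*)$ or $T^\circ=\tr f(S^\circ)$.
\end{alg}

The symbols $\E^*,\LL^*,\med^*$ denote expectation, law and median given $Y_1,\dots,Y_n$ and $\Pi_n$.

\section{Probabilistic properties of the bootstrap}

\subsection{Linear spectral statistics}

For $f\in\HH_{\rm loc}$, Proposition~\ref{clt} and Lemma~\ref{edge} give $\hat T_n(f)-\med\hat T_n(f)\Rightarrow\NN(0,\sigma^2(f))$. We call $T\in\{T^*,T^\circ\}$ \emph{consistent for $f$} if
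\[
d_{BL}\Big[\LL^*(T-\med^*T),\ \LL\big(\hat T_n(f)-\med\hat T_n(f)\big)\Big]\longrightarrow_\P0 .
\]
A normal law has a unique median. So if this convergence fails, it also fails when $\med^*T$ is replaced by any other data-dependent centering.

\begin{theorem}[Linear spectral statistics]\label{main}
Assume (A1)--(A4) and (R1).
\begin{itemize}
\item[(a)] $T^*$ is consistent for all $f\in\HH$ if and only if $m^2/n\to0$ and (R2) holds.
\item[(b)] Let $m/n\to0$. Then $T^\circ$ is consistent for all $f\in\HH$ if and only if (R2) holds.
\item[(c)] Let (R2) hold, and let $f\in\HH_{\rm loc}$ satisfy $\sigma^2(f)>0$. Then $T^\circ$ is consistent for $f$ if and only if $m/n\to0$.
\end{itemize}
In (a) and (b), consistency on $\HH$ extends to $\HH_{\rm loc}$.
\end{theorem}

\begin{remark}[Centering]
In the consistent cases, $\med^*T$ may be replaced by the median of the statistics computed from any diverging number of disjoint blocks of $m$ observations, as in \cite{DR}. If $f$ is analytic near $[a_-,a_+]$, then
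\begin{equation}\label{centre}
\med\hat T_n(f)=p\int f\,d\mu^0_{p/n,\mu^{\Sigma_n}}+d(f)+\kappa\beta(f)+o(1).
\end{equation}
Here $d(f)$ is the Gaussian limiting mean of \cite{BS04} and $\beta(f)$ is given in Proposition~\ref{clt}. For $\kappa=0$ we thus recover Theorem~4.6 of \cite{DR} with its original centerings.
\end{remark}

\subsection{The effect of ties}

Let $\rho$ be the measure with $m_\rho(z)=-1-1/(z\um(z))$. It has mass $\tau=c\int x\,dH>0$ and is supported in $[a_-,a_+]$ (Appendix~A). For $u\ge0$ let $\rho_u$ be the measure, also of mass $\tau$, with Stieltjes transform $m_\rho/(1+um_\rho)$. Define
\begin{equation}\label{Lambda}
\Lambda_k(f)=\int_0^k\!\int f'\,d\rho_u\,du,\qquad \Delta(f)=\Lambda_2(f)-2\Lambda_1(f).
\end{equation}
We shall see that an observation drawn $k$ times contributes $\Lambda_k(f)$ to the statistic. Thus $\Delta(f)$ is the shift caused by one tie.

\begin{theorem}[Ties]\label{ties}
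Assume (A1)--(A4), (R1), (R2) and $m/n\to0$. Let $f\in\HH$ and $\lambda_n=m^2/(2n)$.
\begin{itemize}
\item[(a)] If $\lambda_n\to\lambda<\infty$, then
\[
\LL^*(T^*-\med^*T^\circ)\Rightarrow\LL\big(\sigma(f)Z+\Delta(f)P_\lambda\big)\quad\text{in probability},
\]
where $Z$ is standard normal and $P_\lambda$ is an independent Poisson variable with mean $\lambda$.
\item[(b)] If $\lambda_n\to\infty$, then $\LL^*\big(\lambda_n^{-1/2}(T^*-\med^*T^*)\big)\Rightarrow\NN(0,\Delta(f)^2)$ in probability.
\item[(c)] If $f$ is $C^2$ with $f''\ge\alpha$ on $[a_-,a_++2\tau]$, then $\Delta(f)\ge\alpha\tau^2$.
\end{itemize}
In particular, if $\Delta(f)\ne0$, then $T^*$ is consistent for $f$ if and only if $m^2/n\to0$. If $m\le n^{1-\epsilon}$ for some $\epsilon>0$, all assertions hold for every $f$ that is locally in $W^{s,2}$ on an open interval containing $[a_-,\infty)$.
\end{theorem}

The threshold $\sqrt n$ is therefore sharp for the function $(x-1)^2$ used for testing in \cite{DR}. If $a_->0$, it is also sharp for the likelihood ratio function $x-\log x-1$. Beyond the threshold, the bootstrap critical values diverge like $m/\sqrt n$.

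\section{The choice of the subsample size}

Let the data be Gaussian, let $f$ be a polynomial and let $\Pi_n$ be deterministic, with
\begin{equation}\label{match}
q^{-1}\tr\tilde\Sigma_n^k-p^{-1}\tr\Sigma_n^k=O(1/m)\qquad\text{for every }k\ge1 .
\end{equation}
This covers multiples of the identity, and fixed banded Toeplitz structures with consecutive coordinates. Define
\[
\mathcal E_n^*=\E\,d_{BL}\Big[\LL^*(T^*-\E^*T^*),\ \LL\big(\hat T_n(f)-\E\hat T_n(f)\big)\Big],
\]
and define $\mathcal E_n^\circ$ likewise. With $T$ the statistic computed from $\Pi_nY_1,\dots,\Pi_nY_m$, put
\[
\gamma(f)=\lim m\cum_3(T),\qquad \sigma_1^2(f)=\liminf m\Var\E[T\mid Y_1].
\]
The first limit exists by \eqref{genus} below.

\begin{theorem}[Exact rates]\label{rates}
In this setting, let $\sigma^2(f)>0$.
\begin{itemize}
\item[(a)] If $m\le\sqrt n$, then $\mathcal E_n^*=O(1/m+m^2/n)$. If $\gamma(f)\ne0$ and $\Delta(f)\ne0$, then $\mathcal E_n^*\asymp1/m+m^2/n$.
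\item[(b)] If $m=o(n)$, then $\mathcal E_n^\circ=O(1/m+m/n)$. If $\gamma(f)\neq0$ and $\sigma_1^2(f)>0$, then $\mathcal E_n^\circ\asymp1/m+m/n$.
\end{itemize}
The lower bounds hold for every data-dependent centering. All the nondegeneracy conditions hold for $\Sigma_n=I_p$ and $f(x)=(x-1)^2$.
\end{theorem}

In these ranges the best choice with replacement is $m\asymp n^{1/3}$, with error $n^{-1/3}$. Without replacement it is $m\asymp n^{1/2}$, with error $n^{-1/2}$.

\section{Conclusion}

Given spectral similarity, the range of validity of the ``$(m,mp/n)$ out of $(n,p)$'' bootstrap for linear spectral statistics is now known exactly. Sampling without replacement enlarges this range and improves the attainable accuracy. Some questions are not settled here. For an individual $f$ with $\Delta(f)=0$, Theorem~\ref{ties} gives consistency whenever $m^2=O(n)$, but not the exact threshold. The rates are proved only for Gaussian data and polynomial $f$. We also do not treat the largest eigenvalue.

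\appendix

\section{Preliminaries and further notation}

In Appendices A and B, $A$ is a deterministic $d\times\infty$ matrix depending on a sample size $N$, with $\Sigma=AA^\top$, $d/N\to c$, $\sup\|A\|<\infty$ and $\mu^\Sigma\Rightarrow H$. Put $r_i=N^{-1/2}AX_i$ and $S=\sum_{i\le N}r_ir_i^\top$, and let $r$ be a further copy of $r_1$. Constants may depend on fixed $f$, $z$ or $t$, unless this dependence is displayed.

Let $\mathcal R$ be the space of finite sums $f(x)=\Re\sum_l\alpha_l(x-z_l)^{-1}$ with $\alpha_l\in\C$ and $z_l\in\C^+$. It is dense in $\HH$, because a distribution in $W^{-s,2}$ whose Poisson integral vanishes is zero. For positive semidefinite $B,B',M$ and $z\in\C^+$ we use the standard bounds
\begin{gather}
|1+\tr M(B-z)^{-1}|^{-1}\le|z|/\Im z,\qquad |\tr f(B)-\tr f(B')|\le\|f'\|_{\sup}\|B-B'\|_{S_1},\label{basic}\\
\big|\tr M\big((B-z)^{-1}-(B'-z)^{-1}\big)\big|\le2\|M\|\rank(B-B')/\Im z.\label{rank}
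\end{gather}
With $G=(B-z)^{-1}$ and $w\ge0$, the Sherman--Morrison formula gives
\begin{equation}\label{SM}
\tr(B+wrr^\top-z)^{-1}-\tr G=-\frac{v}{1+u},\qquad u=wr^\top Gr,\quad v=wr^\top G^2r .
\end{equation}
For fixed $B$ we write $\bar u=\E u$, $\bar v=\E v$, $\varepsilon=u-\bar u$ and $b=(1+\bar u)^{-1}$. We also use the Efron--Stein inequality $\Var F\le\sum_i\E\Var_iF$, where $\Var_i$ is the variance in the $i$th of the independent arguments of $F$.

\begin{lemma}[Quadratic forms]\label{quad}
For complex symmetric $M$ of finite rank, let $Q(M)=X_1^\top MX_1-\tr M$. Then
\[
\E Q(M)Q(M')=2\tr MM'+\kappa\sum_kM_{kk}M'_{kk},
\]
and the family $\{|Q(M)|^2:\|M\|_{S_2}\le1\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
The identity follows by expansion. Let $X'_k$ be the centered version of $X_{1k}1\{|X_{1k}|\le L\}$. For fixed $L$, the centered quadratic form in $X'$ is bounded in $L^4$ by \cite[Lemma B.26]{BS10}. Its difference from $Q(M)$ is the sum of the centered versions of $M_{kk}(X_{1k}^2-X_k'^2)$ and of $2M_{kl}(X_{1k}X_{1l}-X_k'X_l')$, $k<l$. These terms are orthogonal, so the difference tends to zero in $L^2$ as $L\to\infty$, uniformly in $M$.
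\end{proof}

\begin{lemma}[Resolvent]\label{res}
Let $G=(S-z)^{-1}$ and $\bar G=-z^{-1}(I+\um(z)\Sigma)^{-1}$. Then $x^\top(G-\bar G)x\to0$ in $L^2$ uniformly over unit vectors $x$, and $N^{-1}\tr\Sigma G\to-1-1/(z\um(z))$ in $L^2$. The derivatives in $z$ converge as well. All this holds uniformly if some of the $X_i$ are replaced by standard Gaussian sequences, or if one of them is omitted.
\end{lemma}

\begin{proof}
Let $G_i$ be the resolvent without $r_i$, and $\beta_i=(1+r_i^\top G_ir_i)^{-1}$. Then $G-G_i=-\beta_iG_ir_ir_i^\top G_i$ and $\E|x^\top r_i|^4\le CN^{-2}\|x\|^4$. For unit vectors $x,y$ this gives $\|x^\top(G-G_i)y\|_{L^2}\le C/N$, and hence $\Var(x^\top Gy)\le C/N$.

Put $b_N=(1+N^{-1}\E\tr\Sigma G)^{-1}$. By the above and Lemma~\ref{quad}, $\|\beta_i-b_N\|_{L^2}\le CN^{-1/2}$. The identity $I+zG=\sum_i\beta_iG_ir_ir_i^\top$ and H\"older's inequality now yield
\[
\E x^\top(I+zG)y=b_N\E x^\top G\Sigma y+O(N^{-1/2}).
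\]
Since $\Im b_N\le0$, it follows that $\|\E G-(b_N\Sigma-z)^{-1}\|=O(N^{-1/2})$. Every limit point $b$ of $b_N$ thus satisfies $1/b=1+c\int x(bx-z)^{-1}dH$ and $\Im(z/b)\ge\Im z$. So $-b/z$ solves \eqref{MP} in $\C^+$ and equals $\um(z)$. Cauchy's formula gives the statement about derivatives. The estimates use only independence, the covariance and bounded fourth moments, which gives the uniformity.
\end{proof}

\begin{lemma}[Extremal eigenvalues]\label{edge}
For the full sample and for the projected subsample without ties, the spectrum of $S$ lies in any given neighborhood of $[a_-,a_+]$ with probability tending to one.
\end{lemma}

\begin{proof}
Write $A=\Sigma^{1/2}U$ with $UU^\top=I_d$. Then $\xi=UX_1$ is isotropic. If $P$ is an orthogonal projection of rank $k$, then $\|P\xi\|^2-k=Q(U^\top PU)$ and $\|U^\top PU\|_{S_2}^2=k$. By Lemma~\ref{quad} there is a function $g(k)\to0$ with
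\[
\P(\|P\xi\|^2-k\ge t)\le g(k)k/t^2\qquad\text{for }t\ge k^{3/4}.
\]
This is the strong tail projection property of \cite{CT}. Under it, their Theorems 1.5 and 1.7 state that the sample covariance matrix of $N$ copies of $\xi$ satisfies $\limsup\E\lambda_{\max}\le(1+\sqrt c)^2$ and $\liminf\E\lambda_{\min}\ge(1-\sqrt c)_+^2$. The Mar\v{c}enko--Pastur law (Lemma~\ref{res}) gives the reverse bounds in probability. As $\lambda_{\min}$ is at most the normalized trace, which is bounded in $L^2$, both extreme eigenvalues converge in probability. Finally, the spectrum of $\tilde\Sigma_n$ lies in $[\lambda_{\min}(\Sigma_n),\|\Sigma_n\|]$.
\end{proof}

By these two lemmas, $\rho$ is the weak limit of the measures with Stieltjes transform $N^{-1}\tr\Sigma G$. It therefore has mass $\tau$ and support in $[a_-,a_+]$.

\begin{lemma}[Influence of one observation]\label{var}
For $f\in\HH$, deterministic $B\succeq0$ and $w\ge0$,
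\[
\Var\tr f(B+wrr^\top)\le C\|f\|_\HH^2\,w^2N^{-2}\tr\Sigma .
\]
\end{lemma}

\begin{proof}
Let $z=x+iy$. In \eqref{SM} we have $|v/(1+u)|\le1/y$ and
\[
-\frac v{1+u}+b\bar v=-b(v-\bar v)+b\varepsilon\frac v{1+u}.
\]
By Lemma~\ref{quad}, both $\E|\varepsilon|^2$ and $y^2\E|v-\bar v|^2$ are at most $Cw^2N^{-2}\tr\Sigma G\overline G=Cw(Ny)^{-1}\Im\bar u$, where the bar over $G$ denotes complex conjugation. The variance of \eqref{SM} is therefore at most
\[
CwN^{-1}y^{-3}|b|^2\Im\bar u=CwN^{-1}y^{-3}\,\Im\frac{\bar u}{1+\bar u}.
\]
The last fraction is the Stieltjes transform of a positive measure of mass $wN^{-1}\tr\Sigma$. Its imaginary part integrates in $x$ to $\pi$ times this mass. Now apply Shcherbina's inequality \cite[Proposition 1]{Sh}, valid for any random symmetric matrix $M$:
\[
\Var\tr f(M)\le C\|f\|_\HH^2\int_0^\infty e^{-y}y^{2s-1}\int_\R\Var\tr(M-x-iy)^{-1}\,dx\,dy .
\]
The integral converges because $s>3/2$.
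\end{proof}

\section{A central limit theorem}

For $f=\Re\sum_l\alpha_l(\cdot-z_l)^{-1}\in\mathcal R$ put
\[
g_f(x)=-\Re\sum_l\frac{\alpha_l\um'(z_l)}{(1+x\um(z_l))^2},\qquad V_\nu(f)=c\int g_f(x_1)g_f(x_2)\,d\nu,
\]
and let $\beta(z)=c\,\um\,\um'\int(1+x_1\um)^{-2}(1+x_2\um)^{-1}d\nu$. Let $S^{(0)}$ be the Gaussian version of $S$. Theorem~1.1 of \cite{BS04} states that, for $f$ analytic near $[a_-,a_+]$,
\begin{equation}\label{BS}
\tr f(S^{(0)})-d\int f\,d\mu^0_{d/N,\mu^\Sigma}\Rightarrow\NN\big(d(f),\sigma_0^2(f)\big),
\end{equation}
where the linear form $d(f)$ and the quadratic form $\sigma_0^2(f)$ depend only on $(c,H)$.

\begin{proposition}\label{clt}
Suppose that $\nu^A\Rightarrow\nu$.
\begin{itemize}
\item[(a)] The form $\sigma^2=\sigma_0^2+\kappa V_\nu$ extends continuously from $\mathcal R$ to $\HH$, and $\tr f(S)-\E\tr f(S)\Rightarrow\NN(0,\sigma^2(f))$ for every $f\in\HH$.
\item[(b)] For $f\in C_c^\infty$ we have $\E\tr f(S)-\E\tr f(S^{(0)})\to\kappa\beta(f)$. Here $\beta(f)=\frac2\pi\Re\int_{\C^+}\bar\partial\tilde f(z)\beta(z)\,d^2z$, and $\tilde f$ is a compactly supported almost analytic extension of $f$.
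\end{itemize}
\end{proposition}

\begin{proof}
Take $w=1$ in \eqref{SM}. Put $M=-bG^2+b^2\bar vG=-\partial_z(bG)$ and $\zeta=r^\top Mr-\E r^\top Mr$. Direct calculation gives
\begin{equation}\label{delta}
\delta:=-\frac v{1+u}+b\bar v=\zeta-\frac{\zeta\varepsilon}{1+u}.
\end{equation}
By \eqref{basic}, both $\varepsilon/(1+u)=1-(1+\bar u)/(1+u)$ and $(1+u)^{-1}-b$ are $O(1\wedge|\varepsilon|)$. By Lemma~\ref{quad}, $N|\zeta|^2$ and $N|\varepsilon|^2$ are uniformly integrable. Hence, uniformly in $B$,
\[
\|\delta-\zeta\|_{L^2}=o(N^{-1/2}),\qquad \E\delta=-b\,\E\zeta\varepsilon+o(N^{-1}).
\]
For $f\in\mathcal R$, let $\delta_f,\zeta_f$ be the corresponding real linear combinations. Uniform integrability also gives
\[
\E e^{it\delta_f}=1+it\E\delta_f-\tfrac12t^2\E\zeta_f^2+o(N^{-1}).
\]

Let $S^{(j)}$ use $X_1,\dots,X_j$ and Gaussian sequences for the other observations. Condition on the sum $B$ of all terms except the $j$th. The centering $b\bar v$ is the same for both laws of the $j$th observation. By Lemma~\ref{quad}, passing from the Gaussian law to that of $X_j$ changes $-b\E\zeta\varepsilon$ by
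\[
-\kappa N^{-2}\sum_k(a_k^\top Ma_k)(a_k^\top bGa_k).
\]
By Lemma~\ref{res} we may replace $bG$ by $\um(I+\um\Sigma)^{-1}$ and $M$ by $-\um'(I+\um\Sigma)^{-2}$. The error is $o(N^{-1})$ in $L^1$, uniformly in $j$, because $\sum_k\|a_k\|^4\le CN$. So the change is $\kappa\beta(z)/N+o(N^{-1})$. In the same way, $\E\zeta_f^2$ changes by $\kappa V_\nu(f)/N+o(N^{-1})$.

Put $\chi_j=\E\exp(it\tr f(S^{(j)}))$ and $\beta_f=\Re\sum_l\alpha_l\beta(z_l)$. Since $\delta_f\to0$ in probability, we have shown that
\[
\chi_j=\chi_{j-1}\Big(1+\frac\kappa N\big(it\beta_f-\tfrac12t^2V_\nu(f)\big)\Big)+o(N^{-1}).
\]
Iterating and using \eqref{BS}, we see that $\tr f(S)$ is asymptotically normal with variance $\sigma^2(f)$ after a deterministic centering. By Lemma~\ref{var} and the Efron--Stein inequality, $\Var\tr f(S)\le C\|f\|^2_\HH$ for all $f\in\HH$. We may therefore center at the mean, and $\sigma^2(f)\le C\|f\|_\HH^2$ by Fatou's lemma. The same variance bound and the density of $\mathcal R$ prove (a).

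The replacement also shows that $\E\tr(S-z)^{-1}-\E\tr(S^{(0)}-z)^{-1}\to\kappa\beta(z)$. For bounded $z$, \eqref{basic} and \eqref{delta} give $|\E\delta|\le CN^{-1}(\Im z)^{-7}$, so this difference is $O((\Im z)^{-7})$. Choose $\tilde f$ with $\bar\partial\tilde f=O(|\Im z|^7)$. The Helffer--Sj\"ostrand formula and dominated convergence prove (b).
\end{proof}

Formula \eqref{centre} follows from \eqref{BS} and the proposition, after cutting off $f$ by means of Lemma~\ref{edge}.

\section{Proofs of Theorems \ref{main} and \ref{ties}}

\subsection{Reduction to deterministic projections}

It suffices to treat deterministic $\Pi_n$. Indeed, convergence in probability can be checked along subsequences on which the assumed conditions hold almost surely, and we may then fix the realization of $(\Pi_n)$. For the necessity statements we also arrange that the conditional expectation, given $\Pi_n$, of the distance defining consistency tends to zero almost surely, for all $f$ in a countable dense subset of $\HH$. This is enough, since the forms $\sigma^2$ and $\Delta$ are continuous.

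Passing to a further subsequence, we assume that $m/n\to\theta\in[0,1]$, $\lambda_n\to\lambda\in[0,\infty]$ and $\nu^{\Pi_nA_n}\Rightarrow\tilde\nu$. By (R1), Appendices A and B apply with $A=\Pi_nA_n$ and $N=m$. Write $\tilde\sigma^2=\sigma_0^2+\kappa V_{\tilde\nu}$ for the resulting variance.

\subsection{Sampling without replacement}

Let $h$ be a symmetric square integrable function of $m$ observations, and let $v_k$ be the variance of its Hoeffding component of order $k$. Its average $\E^*h$ over all subsamples is a $U$-statistic, and \cite{Hoe}
\begin{equation}\label{Hoe}
\Var h=\sum_{k\ge1}v_k,\qquad\sum_kkv_k=m\,\E\Var_1h,\qquad\Var\E^*h=\sum_k\frac{\binom mk}{\binom nk}v_k .
\end{equation}
Here $\binom mk/\binom nk\le(m/n)^k$ and $v_1=m\Var\E[h\mid Y_1]$.

Let $\theta=0$. Applying \eqref{Hoe} to $h=1\{T^\circ-\E T^\circ\le x\}$ and using Proposition~\ref{clt} gives
\begin{equation}\label{sub}
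\LL^*(T^\circ-\E T^\circ)\Rightarrow\NN(0,\tilde\sigma^2(f))\quad\text{in probability}.
\end{equation}
Consequently $\med^*T^\circ=\E T^\circ+o_\P(1)$. The same holds for the median over disjoint blocks, by the law of large numbers. Thus $T^\circ$ is consistent for $f$ if and only if $\tilde\sigma^2(f)=\sigma^2(f)$.

This equality holds under (R2). Conversely, suppose that it holds for all $f$ and that $\kappa\ne0$. Since $\nu$ and $\tilde\nu$ are symmetric, polarization gives
\[
\int(1+x_1\omega_1)^{-2}(1+x_2\omega_2)^{-2}\,d(\nu-\tilde\nu)=0
\]
for $\omega_j=\um(z_j)$ with $\um'(z_j)\ne0$. These $\omega_j$ fill an open set. Analytic continuation to the origin shows that all moments of $\nu$ and $\tilde\nu$ agree, so $\nu=\tilde\nu$. This proves Theorem~\ref{main}(b). The extension to $\HH_{\rm loc}$ follows from Lemma~\ref{edge}.

For (c), we may take $f\in\HH$ by the same lemma, and it remains to exclude $\theta>0$. Let $h=\exp(i(T^\circ-\E T^\circ))$. Then $\sum_kv_k\to1-e^{-\sigma^2(f)}>0$, while $\sum_kkv_k\le C$ by Lemma~\ref{var}. Hence $\liminf\sum_{k\le k_0}v_k>0$ for some $k_0$, and $\liminf\Var\E^*h>0$ by \eqref{Hoe}. On the other hand, $|\E^*h|$ does not depend on the centering. Consistency would therefore imply $\E|\E^*h|^2\to e^{-\sigma^2(f)}=\lim|\E h|^2$, that is, $\Var\E^*h\to0$. This is a contradiction.

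\subsection{Sampling with replacement}

Let $i_1^*,\dots,i_m^*$ be the indices drawn, $W_i$ the multiplicity of $i$, and $K=m-\#\{i:W_i\ge1\}$. The variable $K$ is stochastically dominated by a binomial variable with parameters $m$ and $m/n$. Complete the set of drawn indices by $K$ further indices, chosen uniformly, and use the resulting set to define $S^\circ$. By permutation symmetry, this set is uniform and independent of $K$. Moreover, $\rank(S^*-S^\circ)\le2K$.

If $\lambda=0$, then $\P(T^*\ne T^\circ)\to0$. So Theorem~\ref{main}(a), under the condition $m^2/n\to0$, follows from part (b). It remains to treat $\lambda>0$.

Put $\hat m(z)=m^{-1}\tr\tilde\Sigma_n(S^*-z)^{-1}$. If $\theta=0$, then $K=o_\P(m)$, so \eqref{rank} and Lemma~\ref{res} give $\hat m(z)\to_\P m_\rho(z)$. If $\theta>0$, then $\Var\hat m(z)\le C(n+m)/m^2\to0$ by \eqref{rank} and the Efron--Stein inequality. Moreover, $\E\hat m$ is the Stieltjes transform of a measure with mass tending to $\tau$ and bounded first moment. Along a subsequence, $\hat m(z)$ thus converges in probability to the transform of some measure of mass $\tau$. In the case $\theta>0$ we let $\rho$ denote this measure, also in \eqref{Lambda}.

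In both cases, for $f_z(x)=(x-z)^{-1}$,
\begin{equation}\label{Lz}
\Lambda_k(f_z)=-\frac{km_\rho'}{1+km_\rho},\qquad\Delta(f_z)=\frac{2m_\rho m_\rho'}{(1+m_\rho)(1+2m_\rho)} .
\end{equation}
Since $\tau>0$, the continuous linear form $\Delta$ is not zero.

\begin{lemma}[Adding one observation]\label{one}
Let $B\succeq0$ be random and independent of $r$, with $m^{-1}\tr\tilde\Sigma_n(B-z)^{-1}\to_\P m_\rho(z)$ for all $z\in\C^+$. Then, for $f\in\HH$ and fixed $k$,
\[
\tr f(B+krr^\top)-\tr f(B)\to\Lambda_k(f)\quad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
For $f=f_z$ the left side is $-v/(1+u)$, which is bounded. By Lemma~\ref{quad} and Cauchy's formula, $u\to_\P km_\rho$ and $v\to_\P km_\rho'$. So \eqref{Lz} gives the claim on $\mathcal R$. It extends to $\HH$, because both sides have $L^1$ norm at most $Ck\|f'\|_{\sup}$ by \eqref{basic} and \eqref{Lambda}.
\end{proof}

\begin{lemma}[Expansion in the multiplicities]\label{mult}
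For $f\in\HH$ and $m\le n$,
\[
\Var\Big(T^*-\sum_{i=1}^n\Lambda_{W_i}(f)\Big)=O(1)+o(m^2/n).
\]
If $\theta=0$, the sum may be replaced by $\Delta(f)K$.
\end{lemma}

\begin{proof}
For a vector $w$ of multiplicities let $S(w)=\sum_iw_ir_ir_i^\top$ and $\Psi(w)=\E\tr f(S(w))$. The function $\Psi$ is symmetric. By Lemma~\ref{var},
\[
\E\big(T^*-\Psi(W)\big)^2\le Cm^{-1}\E\sum_iW_i^2\le C .
\]
It remains to bound the variance of $F=\Psi(W)-\sum_i\Lambda_{W_i}$, a symmetric function of the $m$ independent indices.

Let $w$ count $i_2^*,\dots,i_m^*$, and let $e_i$ be the $i$th unit vector. For an index $i$ with $w_i=k$ put
\[
h_k(w)=\Psi(w+e_i)-\Psi(w)-(\Lambda_{k+1}-\Lambda_k),
\]
and put $h_k(w)=0$ if there is no such index. There is always an index with $w_i=0$. By \eqref{basic}, $|h_k|\le C$ uniformly in $k$. The matrix $S(w-ke_i)$ is independent of $r_i$ and differs from $S^*$ by rank at most two. Lemma~\ref{one}, applied with $k$ and $k+1$, therefore gives $\E h_k(w)^2\to0$ for each fixed $k$.

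Let $k^*=w_{i_1^*}$. We have $\P(k^*\ge1\mid w)\le m/n$ and $\P(k^*\ge k)\le(m/n)^k/k!$. By the Efron--Stein inequality, for every $k_0$,
\[
\Var F\le m\,\E(h_{k^*}-h_0)^2\le\frac{m^2}n\Big(4\,\E\max_{k\le k_0}h_k^2+\frac C{(k_0+1)!}\Big).
\]
Letting $n\to\infty$ and then $k_0\to\infty$ gives $\Var F=o(m^2/n)$.

Finally, $\sum_i\Lambda_{W_i}=m\Lambda_1+\Delta K+\sum_ig(W_i)$, where $g(k)=\Lambda_k-k\Lambda_1-(k-1)_+\Delta$. The function $g$ has bounded increments and vanishes for $k\le2$. Hence $\Var\sum_ig(W_i)\le Cm\P(k^*\ge2)\le Cm^3/n^2$, which is $o(m^2/n)$ if $\theta=0$.
\end{proof}

We use three classical occupancy theorems.
\begin{itemize}
\item[(O1)] If $\lambda<\infty$, then $K\Rightarrow P_\lambda$ \cite[Chapter I]{KSC}.
\item[(O2)] If $\lambda=\infty$ and $\theta=0$, then $\lambda_n^{-1/2}(K-\E K)\Rightarrow\NN(0,1)$ \cite[Chapter I]{KSC}.
\item[(O3)] If $\theta>0$ and $g$ has bounded increments, then $n^{-1/2}\sum_ig(W_i)$, after centering, is asymptotically normal with variance $\min_{a,b}\E(g(P_\theta)-a-bP_\theta)^2$ \cite{Hol,Mor}.
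\end{itemize}

\emph{The case $\lambda<\infty$.} Here $\P(\max W_i\ge3)\le m^3/n^2\to0$. Condition on $K=k$ and $\max W_i\le2$. Then $S^*$ and $S^\circ$ have $m-2k$ terms in common. We add $k$ double observations to obtain $S^*$, and $2k$ single observations to obtain $S^\circ$. Lemma~\ref{one} applies at each step by \eqref{rank}, and gives
\begin{equation}\label{shift}
T^*-T^\circ\to_\P k\Delta(f).
\end{equation}
Thus $T^*=T^\circ+\Delta(f)K+o_\P(1)$. Since $K$ is independent of the data and of the subset defining $T^\circ$, (O1) and \eqref{sub} prove Theorem~\ref{ties}(a), with $\tilde\sigma$ in place of $\sigma$ if (R2) is not assumed. If $\lambda>0$ and $\Delta(f)\neq0$, the limit has a nonzero third cumulant, so $T^*$ is inconsistent.

\emph{The case $\lambda=\infty$, $\theta=0$.} Lemma~\ref{mult} gives
\[
T^*-\E T^*=\Delta(f)(K-\E K)+o_\P(\lambda_n^{1/2}).
\]
As $K$ is independent of the data, (O2) proves Theorem~\ref{ties}(b). Condition (R2) was not used, and $T^*$ is inconsistent whenever $\Delta(f)\ne0$.

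\emph{The case $\theta>0$.} Choose $f$ with $\Delta(f)\ne0$, so that $k\mapsto\Lambda_k(f)$ is not affine. By Lemma~\ref{mult} and (O3), the conditional law of $n^{-1/2}(T^*-\E T^*)$ has a nondegenerate normal limit. So $T^*$ is inconsistent. This completes the proof of Theorem~\ref{main}.

\emph{Proof of Theorem~\ref{ties}(c).} Suppose first that $\rho$ has finite support in $[a_-,a_+]$. Let $D$ be the diagonal matrix of its atoms and $x$ the vector of the square roots of its weights. Then $\rho_u$ is the spectral measure of $D+uxx^\top$ in the direction $x$, and
\[
\Lambda_k(f)=\tr f(D+kxx^\top)-\tr f(D).
\]
For $k\le2$ the spectra lie in $[a_-,a_++2\tau]$. If $f$ is convex there, this trace is convex in $k$, so $\Delta(f)\ge0$. Also, $\Delta(f)=\tau^2$ if $f(y)=y^2/2$. Hence $\Delta(f)\ge\alpha\tau^2$ if $f''\ge\alpha$. General $\rho$ follow by approximation, since $\rho_u$ depends weakly continuously on $\rho$.

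\emph{Localization.} Let $m\le n^{1-\epsilon}$ and fix an integer $k>1/\epsilon$. Then $\P(\max W_i\ge k)\le n(m/n)^k\to0$. Outside this event,
\[
\sum_{i:W_i\ge1}r_ir_i^\top\preceq S^*\preceq kS^\circ ,
\]
and the sum on the left has $m-o_\P(m)$ terms. By Lemma~\ref{edge}, the spectrum of $S^*$ lies near $[a_-,ka_+]$ with probability tending to one. We may therefore cut off $f$, which proves the last assertion of Theorem~\ref{ties}.

\section{Proof of Theorem \ref{rates}}

Let $D$ be the degree of $f$ and put $\theta_n=m/n$. In this section $T$ is the \emph{centered} statistic computed from $\Pi_nY_1,\dots,\Pi_nY_m$. It has variance $\sigma_m^2$, distribution function $F_m$ and characteristic function $\phi_m$. Let $\Phi_m,\varphi_m$ be the distribution function and density of $\NN(0,\sigma_m^2)$. We abbreviate $\sigma=\sigma(f)$, $\gamma=\gamma(f)$ and $\Delta=\Delta(f)$.

The genus expansion for real Wishart matrices \cite{Red} states that, for $k\ge2$,
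\begin{equation}\label{genus}
\cum_k\tr f(S^{(0)})=N^{2-k}p_k\big(N^{-1},N^{-1}\tr\Sigma,\dots,N^{-1}\tr\Sigma^{kD}\big),
\end{equation}
with polynomials $p_k$ depending only on $f$. Hence the moments of $T$ converge to those of $\NN(0,\sigma^2)$. By \eqref{match} and $|q/m-p/n|\le1/m$, we also have
\begin{equation}\label{vars}
\sigma_m^2-\Var\hat T_n(f)=O(1/m).
\end{equation}

\subsection{Normal approximation given one observation}

We follow the method of second order Poincar\'e inequalities \cite{Cha,NP}. View $T$ as a function of a standard Gaussian $q\times m$ matrix $\mathbf X$. Up to a constant, it is the trace of a fixed polynomial in $\mathbf X/\sqrt m$, its transpose and $\tilde\Sigma_n^{1/2}$. We have $|\tr M_1E|\le\sqrt{q\vee m}\,\|M_1\|\|E\|_{S_2}$ and $|\tr M_1EM_2E'|\le\|M_1\|\|M_2\|\|E\|_{S_2}\|E'\|_{S_2}$. The gradient and Hessian therefore satisfy
\[
\|\nabla T\|+m\|\nabla^2T\|\le C(1+\|\mathbf X\|/\sqrt m)^{2D},
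\]
and the right side is bounded in every $L^r$. With an independent copy $\mathbf X'$, put
\[
\Gamma=\int_0^1\big\langle\nabla T(\mathbf X),\E_{\mathbf X'}\nabla T(u\mathbf X+\sqrt{1-u^2}\mathbf X')\big\rangle\,du .
\]
Gaussian integration by parts gives $\E[Tg(T)]=\E[\Gamma g'(T)]$. Since $\|\nabla\Gamma\|_{L^r}\le C_r/m$, the Gaussian Poincar\'e inequality in $L^r$ yields $\|\Gamma-\sigma_m^2\|_{L^r}\le C_r/m$.

Let $\ell=\E[T\mid Y_1]$. Then $\E\ell^2\le\sigma_m^2/m$ by \eqref{Hoe}, so $\|\ell\|_{L^r}\le C_rm^{-1/2}$ by hypercontractivity of Gaussian polynomials. Repeat the construction of $\Gamma$ with the first column held fixed. This gives $\Gamma_1$ such that $T_1=T-\ell$ satisfies
\[
\E[T_1g(T_1)\mid Y_1]=\E[\Gamma_1g'(T_1)\mid Y_1].
\]
The bound on the full gradient holds for $\Gamma_1$ as well, and $\E\Gamma_1=\sigma_m^2-\E\ell^2$. So again $\|\Gamma_1-\sigma_m^2\|_{L^r}\le C_r/m$.

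The bounded solution $g_y$ of Stein's equation $\sigma_m^2g'(x)-xg(x)=1\{x\le y\}-\Phi_m(y)$ satisfies
\[
|g_y'(x)|\le C(1+x^2)/(1+y^2).
\]
Indeed, $g_y'$ is bounded, and its explicit formula shows that it is exponentially small in $y^2$ for $|x|\le|y|/2$. Evaluating the equation at $T$ gives
\begin{equation}\label{BE}
|F_m(x)-\Phi_m(x)|\le\frac C{m(1+x^2)} .
\end{equation}
The same bound holds for the full sample, with $n$ in place of $m$. Next, evaluate the equation at $T_1$ given $Y_1$, with $y=x-\ell$. Use $(1+y^2)^{-1}\le2(1+\ell^2)/(1+x^2)$ and Taylor's formula for $\Phi_m(x-\ell)$. This gives
\begin{equation}\label{condBE}
\big\|\P(T\le x\mid Y_1)-\Phi_m(x)+\ell\varphi_m(x)\big\|_{L^2}\le\frac C{m(1+x^2)} .
\end{equation}

\subsection{Upper bounds}

Let $\hat F$ be the conditional distribution function of $T^\circ-\E T^\circ$, and put $\bar T=\E^*T^\circ-\E T^\circ$. Apply \eqref{Hoe} to the kernel $h=1\{T\le x\}+T\varphi_m(x)$. By \eqref{condBE}, $v_1\le Cm^{-1}(1+x^2)^{-2}$. Since $T$ has bounded fourth moment, $\Var h\le C(1+x^2)^{-2}$. Therefore
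\begin{equation}\label{key}
\big\|\hat F(x)-F_m(x)+\bar T\varphi_m(x)\big\|_{L^2}\le C\,\frac{\sqrt{\theta_n/m}+\theta_n}{1+x^2}.
\end{equation}
Also $\E\bar T^2\le\theta_n\sigma_m^2$ and $\int|\Phi_m(x-a)-\Phi_m(x)+a\varphi_m(x)|dx\le Ca^2$. Together with \eqref{BE}, this yields
\[
\E\int|\hat F(x)-\Phi_m(x-\bar T)|\,dx\le C(1/m+\theta_n).
\]
The $L^1$ distance between distribution functions dominates $d_{BL}$. So \eqref{vars} and the full-sample version of \eqref{BE} give the upper bound in (b).

In the coupling of Appendix C we have $\|S^*\|\le(K+1)\|S^\circ\|$ and $\|S^*-S^\circ\|_{S_1}\le2K\|S^\circ\|$. Hence
\[
|T^*-T^\circ|\le CK(K+1)^{D-1}(1+\|S^\circ\|)^D .
\]
For $m^2\le n$, independence and the binomial bound on $K$ give $\E|T^*-T^\circ|\le Cm^2/n$. Since $\mathcal E_n^*\le\mathcal E_n^\circ+2\E|T^*-T^\circ|$, the upper bound in (a) follows.

\subsection{Lower bounds}

We first expand $\phi_m$. The variable $V=m(\Gamma-\sigma_m^2)$ is bounded in $L^2$. By the moment--cumulant recursion and \eqref{genus},
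\[
\E[VT^k]=m\Big(\frac{\E T^{k+2}}{k+1}-\sigma_m^2\E T^k\Big)\longrightarrow\frac{\gamma k}2\,\E(\sigma Z)^{k-1}\qquad(k\ge1),
\]
and $\E V=0$. Approximate $e^{itT}$ by Taylor polynomials. The limiting $L^2$ norm of the remainder is at most $\|(t\sigma Z)^k\|_{L^2}/k!$, which tends to zero as $k\to\infty$. Hence $\E[Ve^{itT}]\to\frac12i\gamma te^{-\sigma^2t^2/2}$, locally uniformly in $t$. Integrating $\phi_m'(t)=-t\sigma_m^2\phi_m(t)-tm^{-1}\E[Ve^{itT}]$ gives
\begin{equation}\label{Edge}
\phi_m(t)=e^{-\sigma_m^2t^2/2}\Big(1-\frac{i\gamma t^3}{6m}\Big)+o(1/m).
\end{equation}

For a characteristic function $\psi$ and fixed $t\ne0$, consider the functionals
\[
|\psi(t)|^2\qquad\text{and}\qquad\mathcal B(\psi)=\Im\big(\psi(2t)\overline{\psi(t)}^2\big).
\]
Both are invariant under shifts of the law and Lipschitz with respect to $d_{BL}$. For the law of $\hat T_n(f)$ they equal $|\phi_m(t)|^2+O(1/m)$ and $O(1/n)$, respectively, by \eqref{vars} and \eqref{BE}. Let $\psi^\circ$ and $\psi^*$ be the conditional characteristic functions of $T^\circ-\E T^\circ$ and $T^*-\E T^\circ$. Below, $c_1$ denotes a positive constant.

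\emph{Without replacement.} The difference $\eta=\psi^\circ-\phi_m$ has mean zero. By \eqref{key} and integration by parts,
\[
\eta(t)=ite^{-\sigma^2t^2/2}\,\bar T+o_{L^2}(\theta_n^{1/2}).
\]
By \eqref{Hoe}, $\E\bar T^2\ge\theta_n(\sigma_1^2(f)-o(1))$. Since $\E|\psi^\circ(t)|^2=|\phi_m(t)|^2+\E|\eta(t)|^2$, the first functional gives
\begin{equation}\label{low1}
\mathcal E_n^\circ\ge c_1\theta_n-C/m\qquad\text{if }\sigma_1^2(f)>0 .
\end{equation}
Now expand $\E\big[\psi^\circ(2t)\overline{\psi^\circ(t)}^2\big]$ in powers of $\eta$. The linear terms vanish. The quadratic terms are real up to $o(\theta_n)$, because $\bar T$ is real. The cubic term is at most $C\|\eta(2t)\|_{L^2}\|\bar T\|_{L^4}^2+o(\theta_n)=o(\theta_n)$, by hypercontractivity. So \eqref{Edge} yields
\begin{equation}\label{bis}
\E\mathcal B(\psi^\circ)=-e^{-3\sigma^2t^2}\gamma t^3/m+o(1/m+\theta_n).
\end{equation}
If $\gamma\ne0$, it follows that $\mathcal E_n^\circ\ge c_1/m-o(\theta_n)$. Combined with \eqref{low1}, this proves (b).

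\emph{With replacement.} We may assume that $\lambda_n\to\lambda\le1/2$. If $\lambda>0$, Theorem~\ref{ties}(a) shows that $\mathcal E_n^*$ is bounded away from zero. If $\lambda=0$, then $\P(K=1)\sim\lambda_n$ and $\P(K\ge2)=O(\lambda_n^2)$. By \eqref{shift} with $k=1$, after cutting off $f$,
\[
\psi^*(t)=\psi^\circ(t)\big(1+\lambda_n(e^{it\Delta}-1)\big)+o_{L^1}(\lambda_n).
\]
Since $\theta_n=o(\lambda_n)$, we deduce from \eqref{bis} that
\[
\E\mathcal B(\psi^*)=e^{-3\sigma^2t^2}\Big(-\frac{\gamma t^3}m+\lambda_n\big(\sin2t\Delta-2\sin t\Delta\big)\Big)+o(1/m+\lambda_n).
\]
For $t=\pi/\Delta$ and $t=\pi/(2\Delta)$, the main terms are two linearly independent linear forms in $(1/m,\lambda_n)$. Hence $\mathcal E_n^*\ge c_1(1/m+\lambda_n)$, which proves (a). By shift invariance, none of the lower bounds depends on the centering.

\subsection{The function $(x-1)^2$}

Let $\Sigma_n=I_p$ and $f(x)=(x-1)^2$. Then $\Delta=2c^2$. With $V_i=(\Pi_nY_i)(\Pi_nY_i)^\top-I_q$, the uncentered statistic is $m^{-2}\sum_{i,j}\tr V_iV_j$. Hence
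\[
\sigma^2\ge\sigma_1^2(f)=\lim m^{-3}\Var\tr V_1^2=8c^3 .
\]
The entries of the $V_i$ are Wick products, so all joint cumulants of the variables $\tr V_iV_j$ are nonnegative by Wick's formula. The covariance operator of $V_1$ is twice the identity on symmetric matrices, so
\[
\E[\tr V_1V_2\,\tr V_2V_3\,\tr V_3V_1]=4q(q+1).
\]
There are $8m(m-1)(m-2)$ terms of this form in the third cumulant. Therefore $\gamma\ge32c^2>0$. \qed

\end{document}
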